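\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\A}{{\mathbf A}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\D}{{\mathbf D}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\LL}{{\mathbf L}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Dc}{{\mathcal D}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Xc}{{\mathcal X}}
\newcommand{\Zc}{{\mathcal Z}}
\newcommand{\Ct}{\widetilde C}
\newcommand{\Lt}{\widetilde L}
\newcommand{\Pt}{\widetilde P}
\newcommand{\al}{\alpha}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\dd}{\partial}
\newcommand{\Cone}{{\rm Cone}}
\newcommand{\DR}{{\rm DR}}
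\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Kos}{{\rm Kos}}
\newcommand{\MHM}{{\rm MHM}}
\newcommand{\Ob}{{\rm Ob}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\vir}{{\rm vir}}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\par\bigskip\noindent}
\newcommand{\pf}{\par\medskip\noindent{\it Proof.} }
\begin{document}
\title[Hirzebruch-Milnor classes]{Hirzebruch-Milnor Classes of Arbitrary Local Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a closed formula for the Hirzebruch-Milnor class of any local complete intersection, in terms of a canonical mixed Hodge module of vanishing cycles. No projectivity, ampleness, genericity or embedding is assumed, and the formula holds in integral $K$-theory. It shows that the class of Maxim, Saito and Sch\"urmann does not depend on the defining equations. We deduce it from a Verdier-Riemann-Roch formula for all mixed Hodge modules and all morphisms with a perfect obstruction theory. The Hirzebruch-Milnor class comes from a mixed Hodge module on the singular locus if the sheaf of first order deformations is globally generated, but not in general.
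\end{abstract}
\maketitle

\centerline{\bf Introduction}
\bigskip\noindent
Hirzebruch [Hi] attached to a complex manifold with Chern roots $\al_i$ the class $\prod_iQ_y(\al_i)$, where
$$Q_y(\al)=\al(1+y)/\bigl(1-e^{-\al(1+y)}\bigr)-\al y.$$
It interpolates between the Chern, Todd and $L$-classes. It has two natural extensions to a singular local complete intersection $X$ of dimension $n$:
$$T_{y*}(X)=td_{(1+y)*}\DR_y[X],\qquad T^{\vir}_{y*}(X)=td_{(1+y)*}\DR^{\vir}_y[X].$$
Here $\DR_y[X]\in K_0(X)[y]$ is the class of the graded de Rham complex of the constant Hodge complex $\Q_{h,X}$ (see [BSY] and (1.1)), and $\DR_y^{\vir}[X]=\sum_p[\Lambda^p\LL_X]y^p$ is formed from the cotangent complex.

Maxim, Saito and Sch\"urmann [MSS, Theorem~1] constructed a class $M_y(X)$ on the singular locus $i:\Si\hookrightarrow X$ such that
$$T^{\vir}_{y*}(X)-T_{y*}(X)=i_*M_y(X).\leqno(0.1)$$
They assume that $X$ is cut out in a smooth projective variety by sections of powers of one very ample line bundle. Their class is computed by induction on the number of equations, and it is $(-1)^nT_{y*}$ of a mixed Hodge module on $\Si$. It is shown to be independent of the equations only when these are general [MSS, 4.4].

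Some of these assumptions have since been relaxed. Classes for hypersurfaces with arbitrary normal bundle are studied in [MSY]. Dirks, Maxim and Olano [DMO] attach classes to a pair $X\subset Y$ with $Y$ smooth by Verdier specialization, as [Sch3] did for Chern classes. If $X$ is the zero scheme of a regular section of a vector bundle on a complete smooth $Y$, then [CCMS] compares the image of the left-hand side of (0.1) in the homology of $Y$ with the same class for a hypersurface in a projective bundle. This gives a formula by vanishing cycles when the tautological bundle is very ample. In this paper we remove all global assumptions, and obtain a formula on $\Si$ which involves no choices.

Let $\T^1_X={\mathcal E}xt^1(\LL_X,\Oc_X)$. Its support is $\Si$. Set
$$\pi:P:={\rm Proj}\,\Sym\,\T^1_X\to X.$$
Let $L$ be the total space of $\Oc_P(1)$, with zero section $e:P\to L$ and complement $j:L^{\circ}\hookrightarrow L$. Suppose that an open set $U\subset X$ is defined by a regular sequence $f_1,\dots,f_r$ on a smooth variety $Y$. Put
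$$g=\textstyle\sum_k\xi_kf_k\quad\hbox{on}\quad W^{\circ}:=Y\times(\A^r\setminus\{0\}).$$
The critical locus of $g$ is $L^{\circ}|_U$, where a nonzero vector of $\Oc(-1)$ is identified with the dual vector of $\Oc(1)$. For $\Nc\in D^b\MHM(L)$ define
$$\Theta(\Nc):=\frac{e^*\DR_y[\Nc]}{1+y\,[\Oc_P(-1)]}.\leqno(0.2)$$
This belongs to $K_0(P)[y^{\pm1}]$ by Lemma~(1.4).

\hd{Theorem 1.} {\it Let $X$ be any local complete intersection of pure dimension $n$.

{\rm(i)} The objects $j_!\,\varphi_g\Q_{h,W^{\circ}}(r-1)[2r-2]$ glue to a canonical object $\V_X$ such that $\V_X[n+1]\in\MHM(L)$.

{\rm(ii)} The class $m_y(X):=\pi_*\Theta(\V_X)$ belongs to $K_0(\Si)[y]$, and
$$\DR_y^{\vir}[X]-\DR_y[X]=i_*m_y(X).$$
Hence $(0.1)$ holds with
$$M_y(X):=\pi_*\Bigl(Q_y\bigl(c_1(\Oc_P(1))\bigr)^{-1}\cap e^!\,T_{y*}(\V_X)\Bigr)\in\HH_{\bullet}(\Si)[y].\leqno(0.3)$$

{\rm(iii)} Under the assumptions of {\rm[MSS, Theorem~1]}, the class defined there equals $(0.3)$ in $\HH_{\bullet}(\Si)[y]$ for every choice of the equations allowed there.}
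\medskip

Here $X$ need not be reduced, compact, smoothable or embeddable in a smooth variety. The class $T_{y*}(\V_X)$ can be evaluated by stratification as in [MSS, Section~5]. For a hypersurface and $y=-1$, (0.3) is the formula of Parusi\'nski and Pragacz [PP].

The identity in (ii) is a special case of a relative one with coefficients. Let $\rho:X\to S$ be a morphism of schemes with a perfect obstruction theory $\E\to\LL_{X/S}$ of rank $d$, see [BF]. Let $\rho^*_{\vir}:K_0(S)\to K_0(X)$ be the virtual pullback [Qu]. For a local complete intersection morphism one can take $\E=\LL_{X/S}$, and then $\rho^*_{\vir}=L\rho^*$. Define $\Si$, $P$, $L$ as above, using $\Ob:=\Hc^1(\E^{\vee})$ in place of $\T_X^1$. Locally $\E$ comes from equations $f_1,\dots,f_r$ on a smooth $S$-scheme $Y$, see (2.1), and we define $g$ as before.

\hd{Theorem 2.} {\it For $\M\in\MHM(S)$, the objects $j_!\,\varphi_g\M_{W^{\circ}}(r-1)[2r-2]$ glue to a canonical object $\V_{\rho}(\M)$, and $\M\mapsto\V_{\rho}(\M)[d+1]$ is an exact functor to $\MHM(L)$. For every $\M\in K_0(\MHM(S))$ we have in $K_0(X)[y^{\pm1}]$}
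$$\Lambda_y\E\cdot\rho^*_{\vir}\DR_y[\M]-\DR_y[\rho^*\M]=i_*\pi_*\Theta\bigl(\V_{\rho}(\M)\bigr).\leqno(0.4)$$

No factorization of $\rho$ and no global resolution of $\E$ is needed. When $S$ is a point, this computes the virtual $\chi_y$-genus $\chi_y^{\vir}(X)=\sum_p\chi(\Lambda^p\E\otimes\Oc_X^{\vir})y^p$ of [FG].

\hd{Corollary 1.} {\it For a proper scheme $X$ with a perfect obstruction theory,}
$$\chi_y^{\vir}(X)-\chi_y(X)=\int_PQ_y\bigl(c_1(\Oc_P(1))\bigr)^{-1}\cap e^!\,T_{y*}\bigl(\V_{\rho}(\Q_h)\bigr).$$

The inductive formula [MSS, (0.2)] concerns a general pencil. The following rule replaces it for an arbitrary function.

\hd{Theorem 3.} {\it Let $\Xc$ be a local complete intersection of pure dimension $n+1$, let $h\in\Oc(\Xc)$ be locally a non-zero-divisor, and let $X=\{h=0\}$. Let $i_h^*:K_0({\rm Sing}\,\Xc)\to K_0(\Si)$ be given by the cone of multiplication by $h$. Then, in $K_0(\Si)[y^{\pm1}]$,}
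$$m_y(X)=\DR_y[\varphi_h\Q_{h,\Xc}]+(1+y)^{-1}i_h^*\,m_y(\Xc).$$

\hd{Corollary 2.} {\it Let $\Zc\to T$ be a flat family of $n$-dimensional local complete intersections over an open neighborhood $T$ of $0\in\A^k$. Assume that $\Zc_0=X$ and that the general fiber is smooth. Then, in $K_0(\Si)[y]$,}
$$m_y(X)=\DR_y\bigl[\Cone\bigl(\Q_{h,X}\to\psi_{t_k}\cdots\psi_{t_1}\Q_{h,\Zc}\bigr)\bigr].$$

Since $m_y(X)$ depends only on a neighborhood of $\Si$, it follows that $m_y(X)=\bigoplus_{x\in\Si}\chi_y(\widetilde H^{\bullet}(F_x))$ for every $X$ with isolated singularities, where $F_x$ is the Milnor fiber. The remaining assertion of [MSS, Theorem~1], that the class comes from a mixed Hodge module on $\Si$, does need a hypothesis.

\hd{Theorem 4.} {\it Let $X$ be as in Theorem~$1$.

{\rm(i)} The class $m_y(X)$ lies in the image of $K_0(\MHM(\Si))$ under $\DR_y$.

{\rm(ii)} Assume that $\T_X^1$ is generated by a finite-dimensional space of sections, and let $\sigma:P\to L$ be defined by a general member. Then $\M_{\sigma}:=\pi_*\sigma^*\V_X[n]$ is a mixed Hodge module on $\Si$, and $m_y(X)=(-1)^n\DR_y[\M_{\sigma}]$.

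{\rm(iii)} There is a normal crossing surface $X$ in a smooth projective threefold such that $M_y(X)\ne(-1)^nT_{y*}(\M)$ for every $\M\in\MHM(\Si)$.}
\medskip

The proof of Theorem~2 compares two filtrations on one de Rham complex. They are the Hodge filtration and a filtration by the order of the pole along the hypersurface $\{g=0\}\subset Y\times\PP^{r-1}$. After direct image they give the two terms on the left of the dual of (0.4), and the $V$-filtration measures their difference. Identities in $K_0(X)$ cannot be checked locally, so we glue the exact sequences themselves.

Several ingredients come from earlier work. The hypersurface $\{g=0\}$ was brought into the theory of Milnor classes by Callejas-Bedregal, Morgado and Seade, see [Al], [CCMS], and it defines the minimal exponent in [CDMO]. The gluing of vanishing cycles by deforming an automorphism to the identity follows [BBDJS]. For quasi-smooth derived schemes the glued perverse sheaf is known from Donaldson-Thomas theory [Ki], [Sc], and virtual Euler characteristics were related to the cone ${\rm Spec}\,\Sym\,\Ob$ in [JT]. The two filtrations on local cohomology used in Section~4 are those of [MP].

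Section~1 collects facts on graded de Rham complexes. Section~2 deals with local charts and constructs $\V_{\rho}$. Theorem~2 is proved in Section~3, Theorems~1 and 3 in Section~4, and Theorem~4 in Section~5.

\hd{Conventions.}

\noindent 1. Schemes are separated and of finite type over $\C$. We write $K_0$ for the Grothendieck group of coherent sheaves, and $\HH_k$ for $H^{\rm BM}_{2k}(-,\Q)$ or ${\rm CH}_k(-)_{\Q}$.

\noindent 2. The functors $\psi$, $\varphi$ are unshifted, so $\psi[-1]$, $\varphi[-1]$ are exact. A subscript as in $\M_W$ denotes the unshifted pullback.

\noindent 3. $\Dc$-modules are left modules. On a smooth $W$ we say that $(N,F)$ {\it represents} $\Nc$ if it underlies the mixed Hodge module $\Nc[\dim W]$. Then $\DR(\Nc)=\Om_W^{\bullet}\otimes N$ begins in degree $0$, and $F^p(\Om^a_W\otimes N)=\Om^a_W\otimes F_{a-p}N$.

\noindent 4. We put $z:=-y$. The Tate twist $(k)$ replaces $F_l$ by $F_{l-k}$, and multiplies $\DR_y$ by $z^{-k}$.

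\sect{1. Graded de Rham complexes}
This section states the results from the theory of mixed Hodge modules that we use, and some elementary consequences.

\hd{1.1. The transformation $\DR_y$.} Let $Z$ be a scheme and $\M\in\MHM(Z)$. The sheaves $\Hc^k\Gr_F^p\DR(\M)$ are coherent $\Oc_Z$-modules. They are functorial in $\M$, independent of local embeddings, and compatible with \'etale pullback. One sets
$$\DR_y[\M]=\textstyle\sum_{k,p}(-1)^k[\Hc^k\Gr_F^p\DR(\M)]\,z^p,\qquad T_{y*}=td_{(1+y)*}\circ\DR_y,$$
where $td_{(1+y)*}$ is the Todd transformation followed by multiplication by $(1+y)^{-k}$ on $\HH_k$. The map $\DR_y$ commutes with proper direct images. It also commutes with $\D$, which acts on $K_0(Z)[y^{\pm1}]$ by Grothendieck duality and $y\mapsto y^{-1}$. See [Sa1, Sections~2, 3] and [Sch1, Section~5].

For $Z'\subset Z$ closed, $K_0(\MHM(Z))$ is the direct sum of the corresponding groups for $Z'$ and $Z\setminus Z'$. So identities in this group can be checked Zariski-locally. The group is generated by the classes $a_*u_!H$, where $a:T\to Z$ is proper, $T$ is smooth, connected and quasi-projective, $u$ is the inclusion of the complement of a simple normal crossing divisor $\Delta$, and $H$ is a polarizable variation of Hodge structure. If $H^{>0}$ is the Deligne extension with residues in $(0,1]$, then
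$$\DR_y[u_!H]=\textstyle\sum_p[\Gr_F^pH^{>0}]z^p\cdot\Lambda_y\Om^1_T(\log\Delta),\leqno(1.1.1)$$
see [Sa2, 3.11], [MSS, 5.5].

\hd{1.2. The $V$-filtration.} Let $(N,F)$ underlie a mixed Hodge module on a smooth variety, and let $\{t=0\}$ be a smooth divisor with complement $u$. Let $N_*$ underlie the image of this module under $u_*u^*$. Index $V$ so that $\dd_tt-\al$ is nilpotent on $\Gr_V^{\al}$. By [Sa1, 3.2] and [Sa2, Section~2] the following hold.

(V1) $t:F_kV^{\al}\to F_kV^{\al+1}$ is bijective for $\al>0$, and for $\al=0$ if $N=N_*$.

(V2) $\dd_t:F_k\Gr_V^{\al}\to F_{k+1}\Gr_V^{\al-1}$ is bijective for $\al<1$.

(V3) $F_kV^{\al}N=V^{\al}N_*\cap u_*u^*F_kN$ for $\al>0$.

\noindent Now let $g$ be a function on a smooth $W$, and let $(N,F)$ represent $\Nc$. The direct image by the graph of $g$ is
$$B_g(N)=\textstyle\bigoplus_{k\ge0}N\dd_t^k\delta,\qquad F_lB_g(N)=\bigoplus_{k\ge0}F_{l-k-1}N\,\dd_t^k\delta.$$
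Put $\varphi'_g:=\varphi_{g,\ne1}\oplus\varphi_{g,1}(1)$. By the definition of vanishing cycles and [Sa2, 2.6, 2.24] we have the following.

(V4) $\bigoplus_{0\le\al<1}(\Gr_V^{\al}B_g(N),F)$ represents $\varphi'_g\Nc[-1]$.

(V5) $\D\varphi_g\Nc\cong\varphi'_g(\D\Nc)(-1)[-2]$.

(V6) The map $t:\Gr_V^0B_g(N)\to\Gr_V^1B_g(N)$ is strict. Placed in degrees $0,1$, it computes $\iota_*\iota^!\Nc(1)[\dim W]$, where $\iota$ is the inclusion of $\{g=0\}$.

\hd{1.3. Lemma.} {\it For a smooth divisor as in $(1.2)$, consider the filtered complexes
$$D=\Om^{\bullet}\otimes N,\quad D_*=\Om^{\bullet}\otimes N_*,\quad C=\Om^{\bullet}(\log)\otimes N,\quad C^{\al}=\Om^{\bullet}(\log)\otimes V^{\al}N.$$
There is a canonical filtered complex $\Ct$ through which the natural maps $D\to C$, $C^1\to C$ and $D\to D_*$ factor, such that $C^1\to\Ct$ and $\Ct\to D_*$ are filtered quasi-isomorphisms. If $F$ is forgotten, $\Ct\to C$ is a quasi-isomorphism. The same holds for forms relative to a base over which the variety and the divisor are smooth.}

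\pf Let $D^0\subset D$ be the subcomplex $\Om^{\bullet}\otimes V^1N+dt\wedge\Om^{\bullet-1}\otimes V^0N$. In local coordinates $D/D^0$ is the de Rham complex in the other variables of $[\dd_t:N/V^1\to N/V^0]$. It is filtered acyclic by (V2). The map $D\to C$ sends $D^0$ to $C^1$, and we let $\Ct$ be the pushout of $D\leftarrow D^0\to C^1$. Then $\Ct/C^1=D/D^0$. By (V1) and (V3), $C^1$ is identified with the analogous subcomplex $D^0_*\subset D_*$. This gives $\Ct\to D_*$ and both filtered quasi-isomorphisms. Finally $C/C^1$ is acyclic, because $t\dd_t$ is bijective on $N/V^1$.\qed

\hd{1.4. Lemma.} {\it Let $G_k\subset K_0(Z)$ be generated by the sheaves with support of dimension at most $k$. The image of $\DR_y$ on $K_0(\MHM(Z))$ is
$$R(Z):=\textstyle\sum_k(1+y)^k\,G_k[y^{\pm1}].$$
The map $\Theta$ of $(0.2)$ takes values in $R(P)$, and}
$$\D\,\Theta(\Nc)=z\,\Theta(\D\Nc),\quad td_{(1+y)*}\Theta(\Nc)=Q_y\bigl(c_1(\Oc(1))\bigr)^{-1}\cap e^!T_{y*}(\Nc).\leqno(1.4.1)$$

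\pf A bundle $E$ of rank $k$ satisfies $\Lambda_yE=\sum_b\gamma^b(E-k)\,y^b(1+y)^{k-b}$, and $\gamma^b(E-k)$ lowers $G_{\bullet}$ by $b$ [SGA6, X]. With (1.1.1) this shows that the image lies in $R(Z)$. If $Z'\subset Z$ is a subvariety of dimension $k$, then $\DR_y[Z']-(1+y)^k[\Oc_{Z'}]$ lies in $R(Z')$ and has generic rank $0$. Hence it lies in $\sum_{l<k}(1+y)^lG_l[y^{\pm1}]$. The other inclusion follows by induction on $k$.

Put $\ell=[\Oc(1)]$. Each of $e^*$ and $1-\ell^{-1}$ lowers $G_{\bullet}$ by one, and
$$(1+y\ell^{-1})^{-1}=\textstyle\sum_{b\ge0}y^b(1-\ell^{-1})^b(1+y)^{-b-1}.$$
So $\Theta$ takes values in $R(P)$. The first identity in (1.4.1) follows from $\D e^*=-\ell\,e^*\D$. The second follows from $td_*e^*=td(\ell)^{-1}\cap e^!td_*$, see [Fu, 18.3], because $\al(1+ye^{-\al})/(1-e^{-\al})$ becomes $(1+y)Q_y(\al)$ under $\al\mapsto(1+y)\al$.\qed

\hd{1.5. Exterior powers.} Let $\E$ be a perfect complex on $X$ of amplitude $[-1,0]$ and rank $d$. Let $\Lambda^p\E$ be the antisymmetric summand of $\E^{\otimes p}$, and $\Lambda_y\E=\sum_p[\Lambda^p\E]y^p$. The group $K_0(X)[y^{\pm1},(1+y)^{-1}]$ embeds in both $K_0(X)((y))$ and $K_0(X)((y^{-1}))$. It is preserved by $\Lambda_y\E$, and for $\beta$ in this group the expansion of $\Lambda_y\E\cdot\beta$ in $y^{-1}$ is
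$$\Lambda_y\E\cdot\beta=y^d\det\E\cdot\textstyle\sum_{k\ge0}[\Lambda^k\E^{\vee}]\,y^{-k}\cdot\beta.\leqno(1.5.1)$$
Indeed, by Chow's lemma and the projection formula we may assume that $X$ is quasi-projective, so that $\E$ is a two-term complex of bundles. For a bundle $E$ of rank $k$, the operator $\Lambda_yE-(1+y)^k$ is nilpotent, and $\Lambda_yE=y^k\det E\cdot\Lambda_{1/y}E^{\vee}$.

\sect{2. Charts and gluing}
In this section $\rho:X\to S$ and $\E$ are as in Theorem~2. We explain how objects attached to local equations define objects and classes on $X$.

\hd{2.1. Charts.} A {\it chart of size} $r\ge1$ consists of an \'etale map $U\to X$, a smooth $S$-scheme $Y$ of relative dimension $m:=d+r$, a column $f$ of $r$ functions on $Y$ whose ideal $I$ defines $U$ as an $S$-scheme, and an isomorphism in the derived category
$$\varepsilon:\E_f:=\bigl[df:\Oc_U^r\to\Om^1_{Y/S}|_U\bigr]\to\E|_U$$
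compatible with the maps to $\tau_{\ge-1}\LL_{U/S}=[I/I^2\to\Om^1_{Y/S}|_U]$. We regard $f$ as a section of $E=\bigoplus_k\Oc_Y\xi_k$, and hence as the function $g$ on $W:=Y\times\A^r$. If $\rho$ is a local complete intersection morphism and $\E=\LL_{X/S}$, a chart is simply a local presentation by a regular sequence.

A {\it morphism} of charts $c\to c'$ of the same size is a pair $(a,A)$, where $a:Y\to Y'$ is an \'etale $S$-morphism, $A\in GL_r(\Oc(Y))$ and $f'\circ a=Af$. We require that $a|_U$ be an $X$-morphism, and that the induced map $a^*\E_{f'}\to\E_f$ be $\varepsilon^{-1}\varepsilon'$. The map $(x,\xi)\mapsto(a(x),\xi A(x)^{-1})$ from $W$ to $W'$ is \'etale, and it pulls $g'$ back to $g$.

Charts exist Zariski-locally. Embed an affine $U$ in some $Y$, and represent the obstruction theory by a termwise surjective chain map from a two-term complex of free modules. Its kernel $K^{-1}\to K^0$ is surjective, with $K^0$ projective. After dividing by a subcomplex $[K^0\to K^0]$, the chain map is bijective in degree $0$. We then lift to $I$ the images of a local basis in degree $-1$.

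Passing to $Y\times\A^1$, with the new coordinate as an extra equation, raises the size by one. So for large $r$ finitely many charts of size $r$, with $U$ open, cover $X$. We fix such an $r$.

\hd{2.2. Lemma.} {\it Let $c,c'$ be charts of size $r$. Then $U\times_XU'$ is covered by charts which have morphisms to both $c$ and $c'$ inducing the two projections.}

\pf We work near a point $x$. After an \'etale base change on $Y$ we may assume that $U$ maps to $U'$ over $X$. Choose an \'etale map $Y'\to\A^m_S$, and extend $U\to U'\to\A^m_S$ to $Y$. The relative differential of this extension at $x$ is injective on $\ker df_x$. Adding $Hf$ to the extension, for a constant matrix $H$, changes the differential by $H\,df_x$. So we can make the extension \'etale at $x$. Replacing $Y$ by an open subset of $Y\times_{\A^m_S}Y'$, we get an \'etale map $a:Y\to Y'$ extending $U\to U'$.

Take $U$ affine, and represent $\varepsilon^{-1}\varepsilon'$ by a chain map $b:a^*\E_{f'}\to\E_f$. Its composite with $\E_f\to[I/I^2\to\Om^1_{Y/S}|_U]$ is homotopic to the map induced by $a$. Lift the homotopy to $\Oc_U^r$ and use it to modify $b$. Then $b$ is given in degree $0$ by $da$, and in degree $-1$ by a matrix $A$ with $Af\equiv f'\circ a$ modulo $I^2$. Changing the entries of $A$ by elements of $I$ gives $Af=f'\circ a$. Since $b$ is a quasi-isomorphism and is bijective in degree $0$, the matrix $A$ is invertible near $U$.\qed

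\hd{2.3. Admissible systems.} A {\it system} is a family of coherent $\Oc_Y$-modules $\F_c$, one for each chart, with isomorphisms $a^*\F_{c'}\cong\F_c$ compatible with composition. Systems form an abelian category. By Lemma~(2.2), a system vanishes if it vanishes on a finite set of charts covering $X$.

A coherent sheaf $\F$ on $X$ gives the system $(\F|_U)$, and we say that a system isomorphic to one of these {\it descends}. By Lemma~(2.2) and \'etale descent, subsystems of such systems and morphisms between them are defined on $X$. So the coherent sheaves on $X$ form a full subcategory closed under subobjects and quotients.

A system is {\it admissible} if it has a finite filtration whose quotients descend. Admissible systems are closed under subobjects, quotients and extensions. The sum of the classes of the quotients is an element of $K_0(X)$, and of $K_0(Z)$ if the system is supported over a closed subset $Z$. By the Schreier refinement theorem it is independent of the filtration, and it is additive in exact sequences.

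The complexes below are functorial for morphisms of charts at the level of complexes, provided that direct images are computed by Godement resolutions. So their long exact sequences and spectral sequences lie in the category of systems. A complex is called admissible if its cohomology systems are, and its class is their alternating sum. A filtered complex $\K$ is called admissible if each $\Gr_F^p\K$ is admissible and these vanish for $p\gg0$. We then put
$$[\K]:=\textstyle\sum_p[\Gr_F^p\K]\,z^p\in K_0(X)((y^{-1})).$$
If one page of a bounded spectral sequence is admissible, then so is the abutment, and the two have the same class.

\hd{2.4. Lemma.} {\it Let $\F$ be a coherent sheaf on $S$. The Koszul complex $\Kos(\F):=(\Lambda^{\bullet}E^{\vee}\otimes\F_Y,f)$ is admissible, and its class is $\rho^*_{\vir}[\F]$. If $S$ is smooth, then}
$$\D\circ\rho^*_{\vir}=(-1)^d\det\E\cdot\rho^*_{\vir}\circ\D.\leqno(2.4.1)$$

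\pf Filter $\Kos(\F)$ by the subcomplexes with terms $\Lambda^bE^{\vee}\otimes I^{k-b}\F_Y$. For large $k$ these are the graded parts of the Koszul complex of the Rees module $\bigoplus_kI^k\F_Y$ with respect to generators of the irrelevant ideal. So they are acyclic for $k\gg0$. The associated graded complex computes the derived restriction of $\Gr_I\F_Y$ from the bundle $E|_U$ to its zero section.

The sheaves $\Gr_I\F_Y$, as quotients of the pullback of $\F$, define a sheaf $\G$ on the intrinsic normal cone, which lies in the vector bundle stack ${\mathfrak E}=h^1/h^0(\E^{\vee})$. This sheaf is the special fiber of a flat extension of $\F$ to the deformation space. Thus $\rho^*_{\vir}[\F]=\sum_b(-1)^b[L_b0^*\G]$ by the definition in [Qu, Section~2]. A chart gives a smooth linear atlas $E|_U\to{\mathfrak E}|_U$, unique up to a linear $2$-isomorphism. Such a $2$-isomorphism is trivial on the zero section, and respects the surjection from the pullback of $\F$ to $\G$. Hence the homology systems of the graded complex descend to the sheaves $L_b0^*\G$ (compare [KS]). This proves the first assertion.

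If $S$ is smooth we may take $\F$ locally free. Then
$${\mathcal H}om(\Kos(\F),\omega_Y[\dim Y])=\omega_{Y/S}\otimes\det E\otimes\Kos(\D\F)[d],$$
and $\omega_{Y/S}\otimes\det E$ restricts to $\det\E$ on $U$. For a sheaf on $X$, the cohomology of its dual on $Y$ descends to that of its dual on $X$. So the left-hand side has class $\D[\Kos(\F)]$, by the spectral sequence for ${\mathcal E}xt$.\qed

\hd{2.5. Proposition.} {\it For $\M\in\MHM(S)$, the shifted mixed Hodge modules $\varphi_g\M_W$ glue on $\Gamma:={\rm Spec}\,\Sym\,\Ob$, compatibly with all morphisms of charts and with the monodromy. After applying $(r-1)[2r-2]$, the result is independent of $r$.}

\pf The object $\varphi_g\M_W$ is supported on the relative critical locus $\{f=0,\ \xi\,df=0\}=\Gamma|_U$, because $W\to S\times\A^1$ is smooth elsewhere. Morphisms of charts induce isomorphisms between these objects. We claim that two morphisms $c\to c'$ which agree on $U$ induce the same isomorphism.

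This can be checked on the underlying perverse sheaves, over an analytic neighborhood of a point $x\in U$. So let $(a,A)$ be an analytic automorphism of a chart germ which is the identity on $U$ and on $\Ob$. We must show that it acts trivially. In relative coordinates $a={\rm id}+Hf$ for a matrix of functions $H$. For $\lambda\in\C$ put $a_{\lambda}={\rm id}+\lambda Hf$. Taylor's formula gives $f\circ a_{\lambda}=(1+\lambda R_{\lambda}H)f$ with $R_{\lambda}|_U=df$. Put
$$A_{\lambda}=1+\lambda R_{\lambda}H+\lambda(A-1-R_1H).$$
Then $f\circ a_{\lambda}=A_{\lambda}f$ and $A_{\lambda}|_U=1+\lambda(A-1)$, and this family joins the identity to $(a,A)$. Both $da_{\lambda}$ and $A_{\lambda}$ are invertible at $x$ except for finitely many $\lambda$. Choose a bounded contractible open set $\Lambda\subset\C$ containing $0$ and $1$, whose closure avoids these values.

Over a neighborhood of $x$, the family defines a local isomorphism of $W\times\Lambda$ over $S\times\Lambda$. It preserves $g$, and it fixes $\Gamma\times\Lambda$ pointwise since $\xi A=\xi$ on $\Gamma$. So it acts on $\varphi_g\M_W\boxtimes\Q_{\Lambda}$. As $\Lambda$ is contractible, this action is independent of $\lambda$. The claim follows.

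Morphisms of mixed Hodge modules can be constructed \'etale-locally. Thus Lemma~(2.2) and the claim give isomorphisms on the overlaps of charts, and these satisfy the cocycle condition. Mixed Hodge modules glue along Zariski coverings, which proves the first assertion.

Raising $r$ by one replaces $g$ by $g+x\zeta$ on $W\times\A^2$, where $x$ is the new equation. Restriction to $\{x=0\}$ gives a morphism $\varphi_{g+x\zeta}\M_{W\times\A^2}\to\varphi_g\M_W\boxtimes\Q_{h,\A^1}$. Its source is supported on $\{\zeta=0\}$, so adjunction gives
$$\varphi_{g+x\zeta}\M_{W\times\A^2}\to\varphi_g\M_W(-1)[-2].$$
This morphism is natural in the chart. By the Thom-Sebastiani isomorphism for constructible complexes [Ma], it is invertible if it is so when $W$ is a point and $g=0$. In that case its cone is, up to shift, the costalk at $0$ of $\psi_{x\zeta}\Q|_{\{x=0\}}$. This complex is the derived direct image of the constant sheaf on $\{\zeta\ne0\}$, so the costalk vanishes.\qed
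\medskip

Restricting to $\Gamma\setminus X=L^{\circ}$ and applying the exact functor $j_!$, we obtain $\V_{\rho}(\M)$. Since $W$ has relative dimension $d+2r$, this proves the first assertion of Theorem~2 and Theorem~1(i). In the same way we define
$$\V'_{\rho}(\M):=j_*\varphi'_g\M_{W^{\circ}}(r-1)[2r-2].$$
By (V5) we have $[\D\V_{\rho}(\M)]=[\V'_{\rho}(\D\M)(d+1)]$ on each chart, and therefore in $K_0(\MHM(L))$. So (1.4.1) gives
$$\D\,\Theta(\V_{\rho}(\M))=z^{-d}\,\Theta(\V'_{\rho}(\D\M)).\leqno(2.5.1)$$

\sect{3. Proof of the Verdier-Riemann-Roch formula}
We first prove the dual of (0.4) over a smooth base. Until (3.5), $S$ is smooth and connected, and $\M$ is represented by $(M,F)$.

\hd{3.1. Two filtered complexes.} For a chart, let $q:\Pt:=Y\times\PP^{r-1}\to Y$ be the projection, and let ${\rm pr}:\Lt\to\Pt$ be the total space of $\Oc(1)$. The complement of the zero section is $j:W^{\circ}\hookrightarrow\Lt$. The function $g$ defines a section $\gamma:\Pt\to\Lt$. Apply Lemma~(1.3) to the filtered direct image $N=\gamma_+M_{\Pt}$ and to the zero section. We shift all the resulting complexes by $[1]$, keep their names, and regard them as complexes on $\Pt$.

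Then $D$ is the de Rham complex of $\gamma_*\M_{\Pt}$, and it receives a canonical map from $\Om^{\bullet}_{\Pt}\otimes M_{\Pt}$. Using pullback of forms, define
$$\aligned\K^H&:=\Cone\bigl(\Om_Y^{\bullet}\otimes M_Y\to Rq_*\Ct\,\bigr)[-1],\\
\K&:=\Cone\bigl(\Om_Y^{\bullet}\otimes M_Y\to Rq_*C\bigr)[-1].\endaligned$$
By Lemma~(1.3) there are natural filtered quasi-isomorphisms giving
$$\Cone(\K^H\to\K)\simeq Rq_*(C/C^1)[-1].\leqno(3.1.1)$$

We need an explicit form of $C$. Scalar multiplication $W^{\circ}\times\A^1\to\Lt$ is a ${\mathbf G}_m$-torsor. In a local trivialization it is $T=tv$, where $v$ and $T$ are the fiber coordinates of $W^{\circ}$ and of the target. The preimage of $\gamma(\Pt)$ is the graph of $g$. So the pullback of $N$ is $B:=B_g(M_{W^{\circ}})$, compatibly with $F$ and $V$. Here $\xi_k$ and $t$ have weight $1$, while $v$, $\dd_t$ and $\delta$ have weight $-1$. We write $\F_w$ for the weight $w$ part of an equivariant sheaf $\F$ on $W^{\circ}$, so that $\F_w=\F_0\otimes\Oc(w)$ on $\Pt$. Identifying $dT/T$ with $dv/v$, we get
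$$C=(\Om^{\bullet}_{W^{\circ}}\otimes B)_0[1],\qquad C^{\al}=(\Om^{\bullet}_{W^{\circ}}\otimes V^{\al}B)_0[1].\leqno(3.1.2)$$
The canonical map to $D$ is multiplication by $(dT-d\gamma)\,\delta(T-\gamma)$. Since $\gamma=gv$, its composite with $D\to C$ is multiplication by $-dg\,\delta$.

\hd{3.2. Proposition.} {\it $\K^H$ is admissible, and $[\K^H]=z^m\,\DR_y[\rho^!\M]$.}

\pf We may replace $\Ct$ by $D_*$. This is the de Rham complex of $\gamma_*u_*u^*\M_{\Pt}$, where $u$ is the inclusion of $\{\gamma\ne0\}$. This open set is an $\A^{r-1}$-bundle over $Y\setminus U$. Hence $q_*u_*u^*\M_{\Pt}=u'_*u'^*\M_Y$, where $u':Y\setminus U\hookrightarrow Y$.

By [Sa2, 2.14], the direct image of the de Rham complex relative to $Y$ is strict, and its cohomology underlies that of $u'_*u'^*\M_Y[\dim Y]$. The map from $M_Y$ to the cohomology in degree $0$ underlies the adjunction morphism, so it is strict too. Let $\iota:U\to Y$ be the inclusion, and let $(N^b,F)$ underlie $H^b(\iota_*\iota^!\M_Y[\dim Y])$. The version of $\K^H$ relative to $Y$ is therefore strict, with cohomology $(N^b,F)$.

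Filter $\Gr_F^p\K^H$ by the degree of the forms pulled back from $Y$. We get $E_1^{a,b}=\Om_Y^a\otimes\Gr^F_{a-p}N^b$. The differential $d_1$ is induced by the Gauss-Manin connection, which is the $\Dc_Y$-module structure of $N^b$. Thus
$$E_2^{a,b}=\Hc^a\Gr_F^p(\Om_Y^{\bullet}\otimes N^b).$$
These systems descend, because $\iota^!\M_Y=\rho^!\M(-m)[-2m]|_U$ canonically. The formula follows.\qed

\hd{3.3. Proposition.} {\it $\K$ is admissible, and $[\K]=z^r\,\Lambda_y\E\cdot\rho^*_{\vir}\DR_y[\M]$.}

\pf By (3.1.2), $C[-1]=\bigoplus_{k\ge1}(\Om^{\bullet}_{W^{\circ}}\otimes M_{W^{\circ}})_k\,\dd_t^{k-1}\delta$. The sheaf $(\Om^a_{W^{\circ}})_k$ is a sum of copies of $\Om_Y^{a-b}\otimes\Oc(k-b)$ with $0\le b\le r$. As $k-b>-r$, it has no higher direct images under $q$, and its direct image consists of the forms of weight $k$ on $W$. Drop the factors $\dd_t^{k-1}\delta$, and regard $\Om_Y^{\bullet}\otimes M_Y$ as the part of weight $0$. The end of (3.1) then shows that
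$$\K\simeq\bigl(\Om_W^{\bullet}\otimes M_W,\ \nabla-dg\wedge\bigr),\leqno(3.3.1)$$
viewed on $Y$. In degree $a$ the filtration is $F^p=\bigoplus_{k\ge0}(\Om^a_W)_k\otimes F_{a-k-p}M_Y$.

Filter $\Gr_F^p$ by the degree of the forms pulled back from $S$. The quotients are finite sums of complexes $\K(\F)^{p-s+l}[-s]$ with $\F=\Om_S^s\otimes\Gr_l^FM$, where
$$\K(\F):=(\Om^{\bullet}_{W/S}\otimes\F_W,\ dg\wedge).$$
The superscript refers to the grading in which $\xi^{\beta}dx_J\wedge d\xi_{J'}$ has degree $|J|-|\beta|$, for relative coordinates $x$ on $Y$.

Next filter $\K(\F)^p$ by the degree of the forms pulled back from $Y$. The differential $d_0$ is $\sum_kf_kd\xi_k\wedge$. Since $\Lambda^bE=\det E\otimes\Lambda^{r-b}E^{\vee}$, we get
$$E_1^{a,b}=\Om^a_{Y/S}\otimes\Sym^{a-p}E\otimes\det E\otimes H_{r-b}(\Kos(\F)),$$
and $d_1=\sum_k\xi_kdf_k\wedge$. The Koszul homology consists of $\Oc_U$-modules, and $\Om^a_{Y/S}=\omega_{Y/S}\otimes\Lambda^{m-a}T_{Y/S}$. So the $b$th row is
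$$\det\E_f\otimes\Lambda^{m-p}\E_f^{\vee}[-p]\otimes H_{r-b}(\Kos(\F)).$$
If the last factor is replaced by a sheaf $\G$ on $X$, the cohomology descends to that of $\det\E\otimes\Lambda^{m-p}\E^{\vee}[-p]\otimes^L\G$. By Lemma~(2.4), $\K(\F)^p$ is therefore admissible, and
$$\textstyle\sum_p[\K(\F)^p]z^p=(-1)^r\det\E\cdot\sum_p[\Lambda^{m-p}\E^{\vee}]y^p\cdot\rho^*_{\vir}[\F].$$
By (1.5.1) this equals $z^r\Lambda_y\E\cdot\rho^*_{\vir}[\F]$. It remains to sum over $s$ and $l$, using $\DR_y[\M]=\sum_{s,l}(-1)^s[\Om_S^s\otimes\Gr_l^FM]z^{s-l}$.\qed

\hd{3.4. Proposition.} {\it The cone of $\K^H\to\K$ is admissible and supported over $\Si$. Its class in $K_0(\Si)((y^{-1}))$ is $z^r\,\pi_*\Theta(\V'_{\rho}(\M))$.}

\pf Let $0\le\al<1$, and consider the $\Dc_{\Lt}$-module $j_*\Gr_V^{\al}B$. On its weight $w$ part we have $t\dd_t-v\dd_v=w$, so $\dd_vv-(\al-w)$ is nilpotent there. Hence the step $V^1$ of its $V$-filtration along the zero section is the sum of the parts of weight $w\le-1$. By (V3) this is ${\rm pr}^*(\Gr_V^{\al}B)_{-1}$ as a filtered module. Lemma~(1.3), (V4) and (3.1.2) now give natural isomorphisms
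$$\Hc^k\Gr_F^p\DR(j_*\varphi'_g\M_{W^{\circ}})\cong\textstyle\bigoplus_{0\le\al<1}{\rm pr}^*\bigl(\Hc^k\Gr_F^p(C^{\al}/C^{>\al})\otimes\Oc(-1)\bigr).$$
By Proposition~(2.5), the left-hand side and its decomposition by monodromy eigenvalues are globally defined on $L$. Restrict to the zero section, noting that the higher Tor sheaves vanish. We find that the sheaves $\Hc^k\Gr_F^p(C^{\al}/C^{>\al})$ glue to coherent sheaves on $P$. Their total class is
$$[C^0/C^1]=z^{r-1}\ell\;e^*\DR_y[\V'_{\rho}(\M)],\qquad\ell:=[\Oc_P(1)].$$

For $\al<1$, the operator $\dd_t$ induces by (V2) a natural isomorphism
$$\Gr_F^{p+1}(C^{\al}/C^{>\al})\otimes\Oc(1)\cong\Gr_F^p(C^{\al-1}/C^{>\al-1}).$$
So $V$ induces a finite filtration on each $\Gr_F^p(C/C^1)$, and the cohomology sheaves of all its quotients are defined on $P$. Their higher direct images descend to $X$ and are supported on $\Si$. Therefore $Rq_*(C/C^1)$ is admissible, with class
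$$\pi_*\Bigl(\frac{z^{r-1}\ell}{1-z^{-1}\ell}\;e^*\DR_y[\V'_{\rho}(\M)]\Bigr)=-z^r\,\pi_*\Theta(\V'_{\rho}(\M)).$$
The assertion follows from (3.1.1).\qed

\hd{3.5. Proof of Theorem 2.} For smooth $S$, the last three propositions give
$$\Lambda_y\E\cdot\rho^*_{\vir}\DR_y[\M]-z^d\,\DR_y[\rho^!\M]=i_*\pi_*\Theta(\V'_{\rho}(\M)).\leqno(3.5.1)$$
This holds in $K_0(X)((y^{-1}))$, hence in $K_0(X)[y^{\pm1},(1+y)^{-1}]$. By (1.5.1) and (2.4.1),
$$\D(\Lambda_y\E\cdot\rho^*_{\vir}\beta)=z^{-d}\,\Lambda_y\E\cdot\rho^*_{\vir}\D\beta.$$
Together with (2.5.1), this shows that the dual of (0.4) for $\M$ is $z^{-d}$ times (3.5.1) for $\D\M$. So (0.4) holds for smooth $S$.

In general, by (1.1) we may assume that $\M=a_*\M'$, where $a:S'\to S$ is proper and $S'$ is smooth. Give $\rho':X\times_SS'\to S'$ the pulled back obstruction theory. Charts, $P$ and $L$ commute with this base change. The left-hand side of (0.4) for $(\rho,\M)$ is the direct image of the one for $(\rho',\M')$. This follows from proper base change, the projection formula, and the compatibility of virtual pullbacks with proper direct images [Qu, Section~2]. Vanishing cycles commute with proper direct images, so $[\V_{\rho}(\M)]$ is the direct image of $[\V_{\rho'}(\M')]$ on each chart, and hence in $K_0(\MHM(L))$. Thus the right-hand sides correspond as well.\qed
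\medskip

Corollary~1 follows by applying $td_{(1+y)*}$ and taking degrees, in view of (1.4.1).

\sect{4. Local complete intersections}
Here we prove Theorems~1 and 3. We take $S$ to be a point and $\E=\LL_X$, so that $d=n$ and $\V_X=\V_{\rho}(\Q_h)$. It is convenient to use the dual class
$$m'_y(X):=\pi_*\Theta(\V'_{\rho}(\Q_h))=z^n\,\D\,m_y(X).$$
On a chart, let $(\Hc,F)$ represent $\iota_*\iota^!\Q_{h,Y}(r)[r]$. Thus $\Hc$ is the local cohomology module $\Hc^r_U(\Oc_Y)$. Its {\it order filtration} is
$$O_k\Hc:=\{u\in\Hc\mid I^{k-r+1}u=0\},$$
with $O_k=0$ for $k<r$. As $f$ is a regular sequence, $O_k$ is generated by the classes of $\prod_lf_l^{-\beta_l-1}$ with $|\beta|\le k-r$, and $\Gr^O\Hc$ is a polynomial ring in $r$ variables over $\Oc_U$.

\hd{4.1. Proposition.} {\it We have $F_k\Hc\subset O_k\Hc$, and in $K_0(\Si)((y^{-1}))$}
$$m'_y(X)=(-1)^r\bigl[\Cone\bigl(\Om_Y^{\bullet}\otimes(\Hc,F)\to\Om_Y^{\bullet}\otimes(\Hc,O)\bigr)\bigr].$$

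\pf Consider the versions of $\K^H$ and $\K$ relative to $Y$. By the proof of (3.2), the first is strict, and its only cohomology is $(\Hc,F)(-r)$ in degree $r$. By (3.3.1), the second is the Koszul complex of the operators $\dd_{\xi_l}-f_l$ on $\Oc_Y[\xi]$, filtered by the degree in $\xi$. Its graded complex is the Koszul complex of $f$. So it is strict as well, and has cohomology only in degree $r$.

The map $\xi^{\beta}\mapsto\beta!\prod_lf_l^{-\beta_l-1}$ kills the images of the operators, and it is bijective on the graded quotients of this cohomology. So the filtration on the cohomology is the filtration by annihilators of the powers of $I$. Any $\Oc_Y$-linear isomorphism preserves that filtration.

By Lemma~(1.3), the map between the two relative complexes is a quasi-isomorphism when $F$ is forgotten. On cohomology it is therefore identified with the identity map $(\Hc,F)(-r)\to(\Hc,O)(-r)$. This gives the inclusion, which is due to [MP]. The spectral sequences for the filtration by forms from $Y$ each have a single row. Hence $\K^H\to\K$ is naturally filtered quasi-isomorphic to the map of de Rham complexes in the statement, twisted by $(-r)[-r]$. Now apply Proposition~(3.4).\qed

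\hd{4.2. Proof of Theorem 3.} We use the charts of the local complete intersection morphism $h:\Xc\to\A^1$. Such a chart $(Y,f)$ is also a chart of $\Xc$ of size $r$, and $(Y,(f,h))$ is a chart of $X$ of size $r+1$. Restricting a system to these charts preserves admissibility and classes. Let $\Hc_1$ and $\Hc$ be the modules of (4.1) for $\Xc$ and $X$.

For a filtered $\Dc_Y$-module $N$, let $\Pi(N)$ be the complex $t:B_h(N)\to B_h(N)$ in degrees $-1,0$. Writing $V^{\al}=V^{\al}B_h(\Hc_1)$, we have filtered maps
$$\bigl([t:V^0\to V^1],F\bigr)\to\Pi(\Hc_1,F)\to\Pi(\Hc_1,O).\leqno(4.2.1)$$
Both are quasi-isomorphisms if the filtrations are forgotten. By (V1) and (V6), the first complex is a filtered resolution of $(\Hc,F)$. The last is a filtered resolution of $(\Hc,O)$, through $u\,\dd_t^k\delta\mapsto k!\,h^{-k-1}u$, since $t$ acts on the graded module as the non-zero-divisor $h$. As in (4.1), the composite is thus identified with $(\Hc,F)\to(\Hc,O)$. The de Rham complex of its cone has class $(-1)^{r+1}m'_y(X)$. We compute the same class for each of the two maps.

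The cokernel of the first map is $[B_h(\Hc_1)/V^0\to B_h(\Hc_1)/V^1]$. By (V2) and (V4), the de Rham complexes of both terms are admissible and supported over $\Si$. The difference of their classes is the class for $V^0/V^1$. Since $\Hc_1$ represents $\D\Q_{h,\Xc}(-n-1)[-2n-2-r]$, this class is
$$(-1)^{r+1}z^{n+1}\,\DR_y[\varphi'_h\D\Q_{h,\Xc}]=(-1)^{r+1}z^n\,\D\,\DR_y[\varphi_h\Q_{h,\Xc}],$$
where we used (V4) and (V5).

For the second map, filter $\Gr_F^p(\Om_Y^{\bullet}\otimes B_h(N))$ by the powers of $\dd_t$. The quotients are $\Gr_F^{p+k+1}(\Om_Y^{\bullet}\otimes N)$ for $k\ge0$, and $t$ acts on them as $h$. By Proposition~(4.1) for $\Xc$, the class is
$$\textstyle\sum_{k\ge0}z^{-k-1}\cdot(-1)^r\,i_h^*m'_y(\Xc)=(-1)^{r+1}(1+y)^{-1}\,i_h^*m'_y(\Xc).$$
Adding the two contributions gives
$$m'_y(X)=z^n\,\D\,\DR_y[\varphi_h\Q_{h,\Xc}]+(1+y)^{-1}\,i_h^*m'_y(\Xc).$$
Apply $z^n\D$, and use $\D i_h^*=-i_h^*\D$.\qed

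\hd{4.3. Proof of Corollary 2.} Let $T_l=\{t_1=\dots=t_l=0\}\subset T$ and $X_l=\Zc|_{T_l}$. Let $\Si_l$ be the locus where $X_l\to T_l$ is not smooth. It contains ${\rm Sing}\,X_l$, and $\Si_k=\Si$. The class
$$b_l:=[\psi_{t_l}\cdots\psi_{t_1}\Q_{h,\Zc}]-[\Q_{h,X_l}]$$
lies in $K_0(\MHM(\Si_l))$. We have $b_0=0$ and $b_l=\psi_{t_l}b_{l-1}+[\varphi_{t_l}\Q_{h,X_{l-1}}]$. The specialization theorem ([Sch2], [MSS, 3.3]) states that $i_t^*\DR_y=(1+y)\DR_y\psi_t$ for any function $t$. Applying it on $\Si_{l-1}$ and using Theorem~3, we get on $\Si_l$
$$m_y(X_l)-\DR_y[b_l]=(1+y)^{-1}\,i_{t_l}^*\bigl(m_y(X_{l-1})-\DR_y[b_{l-1}]\bigr).$$

So it suffices to show that $i_{t_k}^*\cdots i_{t_1}^*$ vanishes on $K_0(\Si_0)$. Let $Z\subset\Si_{l-1}$ be a subvariety which does not dominate $T_{l-1}$. If $t_l$ vanishes on $Z$, then $i_{t_l}^*[\Oc_Z]=0$. Otherwise $Z\cap\{t_l=0\}$ does not dominate $T_l$. By assumption $\Si_0$ does not dominate $T$, and $T_k$ is a point. The vanishing follows by induction.\qed

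\hd{4.4. Proof of Theorem 1.} Part (i) was shown in (2.5). The identity in (ii) is (0.4) for $\M=\Q_h$. By Proposition~(4.1), $m'_y(X)$ has degree at most $m-r=n$ in $y$. So the Laurent polynomial $m_y(X)=z^n\D\,m'_y(X)$ has no negative powers. By Lemma~(1.4), its image under $td_{(1+y)*}$ is the class (0.3), and has no pole at $y=-1$. This proves (ii).

The class of [MSS] is defined as $T_{y*}$ of the cone in Corollary~2, for the flat family $\{s_l=t_ls'_l\}$ formed from the equations $s_l$ and general sections $s'_l$. The general fiber of this family is smooth, so (iii) follows.\qed

\hd{4.5. Remark.} Suppose that $X$ lies in a smooth variety $Y$, with normal bundle $a:N\to X$. Apply Corollary~2 to the deformation to the normal cone, which is a smoothing of $N$. We have $\T_N^1=a^*\T_X^1$, and $[\V_N]$ is the pullback of $[\V_X]$, as one checks locally. With Theorem~2 for smooth morphisms, this gives in $K_0(N|_{\Si})[y]$
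$$\DR_y\bigl[\Cone(\Q_{h,N}\to{\rm Sp}_X\Q_{h,Y})\bigr]=a^*\bigl(\Lambda_yN^{\vee}\cdot\pi_*\Theta(\V_X)\bigr).$$
This relates Verdier specialization to the vanishing cycles of $g$. Such a relation is asked for in [DMO, Remark~1.2]. We do not treat the spectral refinement of that question.

\sect{5. Realization by mixed Hodge modules}
This section contains the proof of Theorem~4. Part (i) follows from Lemma~(1.4), since $\pi_*R(P)\subset R(\Si)$.

\hd{5.1. Proof of Theorem 4(ii).} Let $H$ be the given space of sections. Together with the tautological section, it spans a linear system on $L$ without base points, whose general member is $\sigma(P)$. By Bertini's theorem this divisor is transversal to a Whitney stratification adapted to $\V_X$. So $\V_X$ has no vanishing cycles along it. Theorem~2 for the regular embedding $\sigma$ then gives
$$\DR_y[\sigma^*\V_X]=(1+y[\Oc(-1)])^{-1}\sigma^*\DR_y[\V_X].$$
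Both $\sigma^*$ and $e^*$ are inverse to the pullback $K_0(P)\to K_0(L)$. Hence $m_y(X)=\DR_y[\pi_*\sigma^*\V_X]$.

It remains to show that the complex underlying $\pi_*\sigma^*\V_X[n]$ is perverse. We check this on finitely many affine charts. Lift $H$ to $\Oc(Y)^r$, and add the derivatives of $f$ along generating vector fields. We get a space $\widetilde H$ which maps onto $H$ and generates $\Oc_Y^r$, after shrinking $Y$. A general $f'\in\widetilde H$ maps to a general $\sigma$, and defines a section $\gamma':\Pt\to\Lt$ extending $\sigma$. Put
$$\Xc=\{f=tf'\}\subset Y\times\A^1,\qquad\Zc=\{\gamma=t\gamma'\}\subset\Pt\times\A^1.$$

Let $\Zc'=\{\gamma=tv\}\subset\Lt\times\A^1$, where $v$ is the tautological section. This is the deformation to the normal cone of the divisor $\{\gamma=0\}$. Over $W^{\circ}$ it is the graph of $g$. The complex $\varphi_t\Q_{\Zc'}$ vanishes on the zero section, because the Verdier specialization of a complex restricts there to the original complex [Ve]. Thus $\varphi_t\Q_{\Zc'}[2r-2]$ underlies $\V_X$.

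Again by Bertini's theorem, $\gamma'(\Pt)\times\A^1$ is transversal to the strata in $\{t=0\}$ of a Whitney stratification of $\Zc'$. Vanishing cycles commute with such a restriction [Sch4, 4.3.4]. So $\varphi_t\Q_{\Zc}[2r-2]$ underlies $\sigma^*\V_X$.

The fibers of $q:\Zc\to Y\times\A^1$ are $\PP^{r-1}$ over $\Xc$ and hyperplanes elsewhere. The powers of the hyperplane class therefore give a distinguished triangle
$$\textstyle\bigoplus_{k=0}^{r-2}\Q_{Y\times\A^1}[-2k]\to Rq_*\Q_{\Zc}\to\Q_{\Xc}[2-2r]\to.$$
Applying $\varphi_t$, we see that $\varphi_t\Q_{\Xc}$ underlies $\pi_*\sigma^*\V_X|_U$. Near $\{t=0\}$ the scheme $\Xc$ is a complete intersection of dimension $n+1$. So $\Q_{\Xc}[n+1]$ is perverse there, and hence $\varphi_t\Q_{\Xc}[n]$ is perverse.\qed

\hd{5.2. Proof of Theorem 4(iii).} Take two planes in $\PP^3$, and blow up two points of their common line. Let $X$ be the union of the strict transforms of the planes. Then $n=2$, $P=\Si\cong\PP^1$, and $L=\Oc(X)|_{\Si}$ has degree $-2$. The constructible function associated with $\V_X$ is $-1$ on $L^{\circ}$ and $0$ on the zero section. At $y=-1$, the transformation $T_{y*}$ gives MacPherson's Chern class of the associated function [Sch1, 5.21]. So (0.3) yields
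$$M_{-1}(X)=-c(L)^{-1}c(T\Si)\cap[\Si]=-[\Si]-4[pt].$$

If $\M\in\MHM(\Si)$ has generic rank $k$, then $T_{-1*}(\M)=-k[\Si]+\chi(\Si,\M)[pt]$. Moreover $\chi(\Si,\M)\ge-2k$, because $\chi(\Si,\M)+2k$ is the total dimension of the local vanishing cycles of the underlying perverse sheaf. Equality with $M_{-1}(X)$ would force $k=1$ and $\chi(\Si,\M)=-4$, which is impossible.\qed

\end{document}
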